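\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The symplectic double moduli space as a product: \protect\\ a short proof of birationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Allegretti's theorem that the symplectic double moduli space of a decorated surface is birational to the cluster symplectic double. The proof identifies the generic part of this moduli space with the product of a torus and the space of generic framed local systems.
\end{abstract}

\tableofcontents

\section{Introduction}

Fock and Goncharov showed that several moduli spaces of local systems on a surface have atlases whose charts are algebraic tori~\cite{IHES}. The transition maps are mutations, of the kind found in the cluster algebras of Fomin and Zelevinsky~\cite{FZ}, and the schemes glued from the charts are called cluster varieties. The basic example is the space $\mathcal{X}_{PGL_m,S}$ of framed $PGL_m$-local systems on a decorated surface~$S$. It is birational to a cluster Poisson variety.

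In order to quantize a cluster Poisson variety, they constructed its symplectic double~$\mathcal{D}$, a cluster variety with twice as many coordinates~\cite{dilog}. Its geometric counterpart is a moduli space $\mathcal{D}_{PGL_m,S}$, introduced in~\cite{double}. A point of this space consists of a local system on~$S$, a local system on the oppositely oriented surface~$S^\circ$, and data matching the two along the boundary, all modulo a finite group~$\Delta$. The coordinates constructed in~\cite{double} give a rational map
\[
\mathcal{D}_{PGL_m,S}\dashrightarrow\mathcal{D}.
\]
Allegretti extended the definition of the moduli space to surfaces with marked points and proved the following conjecture of Fock and Goncharov~\cite{A}; see also~\cite{thesis}.

\begin{theorem}
\label{thm:intromain}
For every $m\geq2$ and every decorated surface $S$ admitting an ideal triangulation, this map is a birational equivalence over~$\mathbb{Q}$.
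\end{theorem}

The proof in~\cite{A} constructs an inverse on complex points. It lifts a representation to a central extension of $\pi_1(S)$, places decorated flags on two copies of the universal cover, and recovers the second monodromy representation from them. It then checks independence of the choices and passes from $\mathbb{C}$ to $\mathbb{Q}$ by the Nullstellensatz.

We replace these steps by one observation. Fix the half of the data that lives on~$S$. Over a triangle or an edge, the other half is determined by its coordinates up to a \emph{unique} isomorphism, and objects with this property glue automatically. Hence no universal cover is needed and no monodromy has to be reconstructed. We divide by $\Delta$ only at the end, so there are no lifts to compare. The argument works over any $\mathbb{Q}$-algebra and gives a sharper statement, Theorem~\ref{thm:main}: the generic part of $\mathcal{D}_{PGL_m,S}$ is isomorphic to the generic part of $\mathcal{X}_{PGL_m,S}$ times a torus. The proof of that statement uses no result from~\cite{A,IHES,double}. To deduce Theorem~\ref{thm:intromain} we quote, as~\cite{A} does, the classical coordinates on $\mathcal{X}_{PGL_m,S}$.

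Several ingredients are borrowed. The plan of fixing the first local system and solving $A_i^\circ=B_iA_i$ on each triangle is Allegretti's. The determinants $A_i$ are the coordinates of~\cite{IHES}. Lemma~\ref{lem:flags}, which we prove directly, is a known fact about them, and it underlies the Ptolemy coordinates of Garoufalidis, Thurston and Zickert~\cite{GTZ}. Gluing generic configurations of flags is the method of~\cite{IHES,GTZ}, and Zickert uses it for $SL_m$ with non-unipotent boundary monodromy in~\cite{Z}. What we add is its application to the fibers of the map $\mathcal{D}_{PGL_m,S}\to\mathcal{X}_{PGL_m,S}$.

Sections~\ref{sec:cluster} and~\ref{sec:moduli} collect the definitions. Section~\ref{sec:main} recalls the coordinates, and the proof occupies Section~\ref{sec:proof}.

\section{Cluster varieties}
\label{sec:cluster}

A \emph{seed} is a triple $\mathbf{i}=(I,J,\varepsilon)$, where $J\subseteq I$ are finite sets and $\varepsilon$ is a skew-symmetric integer matrix indexed by~$I$. It determines two tori over~$\mathbb{Q}$,
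\[
\mathcal{X}_{\mathbf{i}}=\mathbb{G}_m^J,\qquad
\mathcal{D}_{\mathbf{i}}=\mathcal{X}_{\mathbf{i}}\times\mathbb{G}_m^J,
\]
with coordinates $(X_j)_{j\in J}$ and $(X_j,B_j)_{j\in J}$. The \emph{cluster symplectic double} $\mathcal{D}$ is glued from the tori $\mathcal{D}_{\mathbf{i}'}$, as $\mathbf{i}'$ runs through the iterated mutations of~$\mathbf{i}$, along the birational maps defined in~\cite{dilog}. We will not need the gluing formulas, only the fact that $\mathcal{D}_{\mathbf{i}}$ is open and dense in~$\mathcal{D}$.

\section{Moduli spaces}
\label{sec:moduli}

\subsection{Preliminaries on surfaces}

Let $S$ be a \emph{decorated surface}: it is compact and oriented, and its boundary is nonempty and carries finitely many marked points, possibly none. We may assume $S$ connected, since all our spaces are products over its components. Removing one point from each boundary segment between consecutive marked points leaves the \emph{punctured boundary} $\partial^\circ S\subseteq\partial S$.

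Collapse each unmarked boundary circle to a point. An \emph{ideal triangulation} is a triangulation of the result whose vertices are these points and the marked points. Its edges on the boundary are \emph{external}, and the others are \emph{internal}. We fix an ideal triangulation $T$ and an integer $m\geq2$.

Draw the internal edges as disjoint arcs in $S$ ending on $\partial^\circ S$. Cutting along them breaks $S$ into closed disks, which we still call triangles. A \emph{cell} is a triangle or an internal edge. The \emph{corners} of a cell are the components of its part lying on $\partial^\circ S$. Thus a triangle has three corners, which are intervals, and an internal edge has two, which are points. All cells and corners are contractible.

For $n=2,3$ put
\[
I_n=\{(k_1,\dots,k_n)\in\mathbb{Z}^n : 0\leq k_p<m,\ k_1+\dots+k_n=m\}.
\]
Read as barycentric coordinates, the elements of $I_3$ name points in each triangle of~$T$. Those on a given side are indexed by~$I_2$, and they match when two sides are glued. Let $I$ be the set of all these points, and let $J$ consist of those not on external edges. These are the index sets of the seed $\mathbf{i}$ attached to $T$ in~\cite{IHES}. When a cell is understood, we use the same letter for an element of $I_n$ and the point of $I$ that it names.

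\subsection{The classical moduli spaces}

\subsubsection{Flags}

Let $R$ be a commutative $\mathbb{Q}$-algebra; on a first reading one can take $R=\mathbb{C}$. Put $G=SL_m(R)$, and let $U$, $H$ and $Z$ be its subgroups of upper unitriangular, diagonal and scalar matrices. The set of \emph{decorated flags} is $\mathcal{A}=G/U$. The group $H$ acts freely on it from the right, and $\mathcal{B}=\mathcal{A}/H$ is the set of \emph{flags}.

For $a=gU$, let $a^{(k)}$ be the wedge product of the first $k$ columns of~$g$. For $i=(k_1,\dots,k_n)\in I_n$ define
\[
A_i(a_1,\dots,a_n)=a_1^{(k_1)}\wedge\dots\wedge a_n^{(k_n)}\in{\textstyle\bigwedge^m}R^m=R.
\]
This determinant is $G$-invariant, and it does not involve $a_p$ when $k_p=0$. Replacing $a_p$ by $a_ph$, with $h\in H$, multiplies it by the product of the first $k_p$ diagonal entries of~$h$. A tuple is \emph{generic} if all its $A_i$ are units. This condition depends only on the underlying flags.

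Each moduli problem below assigns to $R$ a set of equivalence classes, and by its \emph{moduli space} we mean the associated \'etale sheaf. This is the usual quotient of a scheme of monodromy matrices and boundary data, because points of $PGL_m$ and of the two flag varieties lift to $SL_m$ \'etale locally. A scheme representing an open part of the sheaf is a coarse moduli space for that part. Bijections that are natural in $R$ give isomorphisms of moduli spaces over~$\mathbb{Q}$.

\subsubsection{Framed local systems}

A \emph{framing} of a $G$- or $G/Z$-local system $\mathcal{L}$ on $S$ is a flat section $\beta$, over $\partial^\circ S$, of the associated bundle with fiber~$\mathcal{B}$. Trivializing $\mathcal{L}$ over a triangle turns $\beta$ into a triple of flags, one for each corner. We call $(\mathcal{L},\beta)$ \emph{generic} if all these triples are generic.

\begin{definition}
We write $\mathcal{X}_{PGL_m,S}$ for the moduli space of framed $G/Z$-local systems on~$S$, and $\mathcal{X}^T$ for the open part formed by the generic ones.
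\end{definition}

Triple ratios and cross ratios of the flags give invertible functions $X_j$ ($j\in J$) on~$\mathcal{X}^T$.

\begin{theorem}[\cite{IHES}, Theorem~1.17]
\label{thm:X}
The map $(X_j)_{j\in J}:\mathcal{X}^T\to\mathcal{X}_{\mathbf{i}}$ is birational over~$\mathbb{Q}$; that is, it restricts to an isomorphism between dense open subspaces.
\end{theorem}

\subsubsection{Twisted local systems}

Let $T'S$ be the bundle of nonzero tangent vectors. A \emph{twisted} $G$-local system on $S$ is a $G$-local system on $T'S$ whose monodromy around a fiber is the scalar $s=(-1)^{m-1}\in Z$. It induces a $G/Z$-local system on~$S$, and framings and genericity refer to the latter. The decorated flags lying over a framing $\beta$ form a twisted $H$-local system $\mathcal{F}_\beta$ along~$\partial^\circ S$.

\subsection{The symplectic double moduli space}
\label{sec:double}

Let $S^\circ$ be $S$ with its orientation reversed. We identify the two as manifolds.

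\begin{definition}[\cite{double}; \cite{A} for marked points]
A \emph{gluing datum} $(\mathcal{L},\mathcal{L}^\circ,\beta,\beta^\circ,\alpha)$ consists of framed twisted $G$-local systems $(\mathcal{L},\beta)$ on $S$ and $(\mathcal{L}^\circ,\beta^\circ)$ on~$S^\circ$, and a flat $H$-equivariant map $\alpha:\mathcal{F}_\beta\to\mathcal{F}_{\beta^\circ}$. We call it \emph{admissible} if
\[
A_i(\alpha(a_1),\alpha(a_2))=A_i(a_1,a_2)\qquad(i\in I_2)
\]
whenever $a_1,a_2\in\mathcal{F}_\beta$ lie at the two ends of an external edge. Both sides are computed by parallel transport along that edge.

The group $\Delta=\Hom(\pi_1(S),Z)$ acts on isomorphism classes of gluing data, by tensoring a whole datum with a $Z$-local system. The moduli space of admissible gluing data modulo $\Delta$ is denoted $\mathcal{D}_{PGL_m,S}$. Its \emph{generic part} $\mathcal{D}^T$ is the open part where $(\mathcal{L},\beta)$ and $(\mathcal{L}^\circ,\beta^\circ)$ are both generic.
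\end{definition}

The twist can be dropped from this definition. As $S$ is oriented and has nonempty boundary, $T'S\cong S\times(\mathbb{R}^2-0)$. As $s$ is central, restriction to a slice $S\times\{\mathrm{pt}\}$ is an equivalence from twisted local systems to ordinary ones, both for $G$ over $S$ and for $H$ over $\partial^\circ S$. It respects framings, induced $G/Z$-local systems and the action of~$\Delta$. From now on we therefore work with ordinary local systems.

\section{The main result}
\label{sec:main}

\subsection{Construction of coordinates}

Keeping only $(\mathcal{L},\beta)$ and reducing modulo $Z$ defines a map $q:\mathcal{D}^T\to\mathcal{X}^T$. The coordinates $X_j$ on $\mathcal{D}^T$ are pulled back along~$q$.

Now take any gluing datum with $(\mathcal{L},\beta)$ generic, and a cell with $n$ corners. Trivialize $\mathcal{L}$ and $\mathcal{L}^\circ$ over the cell, and choose a flat section $a_p$ of $\mathcal{F}_\beta$ over each corner~$p$. Then $a_p$ and $a_p^\circ=\alpha(a_p)$ are elements of~$\mathcal{A}$, and we put
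\begin{equation}
\label{eq:B}
B_i=\frac{A_i(a_1^\circ,\dots,a_n^\circ)}{A_i(a_1,\dots,a_n)}\qquad(i\in I_n).
\end{equation}
The trivializations do not affect either determinant. Changing the $a_p$ or reordering the corners multiplies both by the same unit. For $i$ on an edge, only the two corners of that edge enter. Hence $B_i$ is well defined for every $i\in I$, and any cell containing $i$ computes it. It is $\Delta$-invariant, since a $Z$-local system is trivial over a cell. Moreover, $(\mathcal{L}^\circ,\beta^\circ)$ is generic exactly when all $B_i$ are units, and the datum is admissible exactly when $B_i=1$ for $i\in I-J$.\footnote{In twisted terms, one transports $a_p$ and $a_p^\circ$ along a path in $T'S$. Changing the lift of the path multiplies both by the same power of~$s$, so the slice chosen in Section~\ref{sec:double} does not affect~\eqref{eq:B}. If the order of the corners and the lifts in the numerator are instead chosen using the orientation of~$S^\circ$, each $B_i$ changes by a fixed sign. The proof covers that convention too, since Step~1 allows arbitrary units at all points of~$I$.}

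The rational map of Theorem~\ref{thm:intromain} is the one represented by
\begin{equation}
\label{eq:map}
(X_j,B_j)_{j\in J}:\mathcal{D}^T\longrightarrow\mathcal{D}_{\mathbf{i}}\subseteq\mathcal{D}.
\end{equation}
As in~\cite{A}, rational maps from the moduli space are understood on its generic part. The compatibility of these maps with flips of $T$ is proved in~\cite{double} and will not be needed.

\subsection{Proof of the main theorem}
\label{sec:proof}

We need one fact from linear algebra.

\begin{lemma}
\label{lem:flags}
Let $n=2$ or $3$, and let $\lambda_i\in R^\times$ for $i\in I_n$. The equations $A_i(a_1,\dots,a_n)=\lambda_i$ have a solution in~$\mathcal{A}^n$, and any two solutions are related by exactly one element of~$G$.
\end{lemma}

\begin{proof}
Fix an antidiagonal matrix $w\in G$ with nonzero entries $\pm1$. The stabilizer of $wU$ is the lower unitriangular group~$U^-$, and $A_{(m-r,r)}(wU,gU)$ is, up to sign, the $r$th leading principal minor of~$g$. When these minors are units, Gaussian elimination factors $g$ uniquely in $U^-HU$. Consequently, exactly one element of $G$ carries a given generic tuple to the form
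\[
(wU,\,hU)\qquad\text{or}\qquad(wU,\,hU,\,vU),
\]
with $h=\diag(h_1,\dots,h_m)\in H$ and $v\in G$ lower triangular, and $h$ and $v$ are unique. It remains to show that there is exactly one solution of this form.

The determinants of the first two flags are $\pm h_1\cdots h_r$ for $0<r<m$, and prescribing them gives exactly one~$h$. This settles the case $n=2$.

For $n=3$ and $1\leq c\leq r\leq m$, let $M_{r,c}$ be the minor of $v$ in rows $r-c+1,\dots,r$ and columns $1,\dots,c$. The remaining determinants are
\[
A_{(m-r,\,r-c,\,c)}=\pm h_1\cdots h_{r-c}\,M_{r,c}\qquad(c<m),
\]
and $M_{m,m}=\det v$ must be~$1$. So the conditions on $v$ prescribe a unit value for every $M_{r,c}$. Order the entries $v_{rc}$ row by row. With $M_{r-1,0}=1$, expansion along the last row gives
\[
M_{r,c}=v_{rc}\,M_{r-1,c-1}+(\text{a polynomial in earlier entries}).
\]
Since $M_{r-1,c-1}$ is a unit, we can solve for the entries one at a time, in exactly one way.
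\end{proof}

\begin{theorem}
\label{thm:main}
The map
\[
\bigl(q,(B_j)_{j\in J}\bigr):\mathcal{D}^T\longrightarrow\mathcal{X}^T\times\mathbb{G}_m^J
\]
is an isomorphism over~$\mathbb{Q}$.
\end{theorem}

\begin{proof}
We first describe the gluing data with a given first half, and then divide by~$\Delta$.

\medskip
\emph{Step 1.} Gluing.
\medskip

Fix a generic framed $G$-local system $(\mathcal{L},\beta)$ and $b\in(R^\times)^I$. A \emph{mirror} is a triple $(\mathcal{L}^\circ,\beta^\circ,\alpha)$ completing $(\mathcal{L},\beta)$ to a gluing datum with $B_i=b_i$ for all~$i$. An isomorphism of mirrors is an isomorphism of the local systems $\mathcal{L}^\circ$ respecting $\beta^\circ$ and~$\alpha$. These notions also make sense over a cell, and a mirror over a triangle restricts to a mirror over each of its internal sides. We claim:
\begin{equation}
\tag{$*$}
\text{a mirror exists, and between any two there is exactly one isomorphism.}
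\end{equation}

Over a cell, choose the sections $a_p$ and trivialize~$\mathcal{L}^\circ$. To give $\beta^\circ$ and $\alpha$ is then to give arbitrary elements $a_p^\circ\in\mathcal{A}$: at the corner $p$ one has $\beta^\circ=a_p^\circ H$ and $\alpha(a_ph)=a_p^\circ h$. So a mirror is a solution of
\[
A_i(a_1^\circ,\dots,a_n^\circ)=b_i\,A_i(a_1,\dots,a_n)\qquad(i\in I_n),
\]
and an isomorphism is an element of $G$ carrying one solution to another. The right-hand sides are units, so $(*)$ over a cell is Lemma~\ref{lem:flags}.

Now choose a mirror over each triangle. Every internal edge inherits a mirror from each of its two sides, and we glue these by the isomorphism that $(*)$ provides. The edges are disjoint, so there is no cocycle condition, and we obtain a mirror over~$S$. Two mirrors over $S$ are uniquely isomorphic over each triangle. These isomorphisms agree over the edges, by uniqueness there, so they form a unique isomorphism over~$S$. Thus $(*)$ holds over~$S$.

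\medskip
\emph{Step 2.} The quotient by $\Delta$.
\medskip

Let $\mathsf{X}$ be the set of isomorphism classes of generic framed $G$-local systems. Let $\mathsf{D}$ be the set of isomorphism classes of admissible gluing data with both halves generic. Applying $(*)$ with $b_i=1$ for $i\in I-J$, we see that
\[
\mathsf{D}\longrightarrow\mathsf{X}\times(R^\times)^J,\qquad
(\mathcal{L},\mathcal{L}^\circ,\beta,\beta^\circ,\alpha)\longmapsto\bigl((\mathcal{L},\beta),(B_j)_{j\in J}\bigr)
\]
is a bijection. It is $\Delta$-equivariant, with $\Delta$ acting trivially on $(R^\times)^J$. Therefore
\begin{equation}
\label{eq:quotient}
\mathsf{D}/\Delta\;\cong\;(\mathsf{X}/\Delta)\times(R^\times)^J.
\end{equation}
The group $\pi_1(S)$ is free, say of rank~$d$, so
\[
\Hom(\pi_1(S),G)/\Delta=G^d/Z^d=\Hom(\pi_1(S),G/Z).
\]
Since $Z$ is central and acts trivially on flags, $\mathsf{X}/\Delta$ is the set of isomorphism classes of generic framed $G/Z$-local systems. The bijection~\eqref{eq:quotient} is natural in~$R$, so it gives the asserted isomorphism of moduli spaces.
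\end{proof}

By Theorem~\ref{thm:main}, the map~\eqref{eq:map} is the product of the birational map $\mathcal{X}^T\to\mathcal{X}_{\mathbf{i}}$ of Theorem~\ref{thm:X} with the identity of $\mathbb{G}_m^J$. It is therefore a birational map to $\mathcal{D}_{\mathbf{i}}$, and hence to~$\mathcal{D}$. This proves Theorem~\ref{thm:intromain}.

\begin{thebibliography}{9}
\addcontentsline{toc}{section}{References}

\bibitem{A}
D.~G.~L. Allegretti, \emph{The cluster symplectic double and moduli spaces of local systems}, arXiv:1509.01342.

\bibitem{thesis}
D.~G.~L. Allegretti, \emph{The geometry of cluster varieties from surfaces}, Ph.D. thesis, Yale University, arXiv:1606.07788.

\bibitem{IHES}
V.~V. Fock and A.~B. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem{dilog}
V.~V. Fock and A.~B. Goncharov, \emph{The quantum dilogarithm and representations of quantum cluster varieties}, Invent. Math. \textbf{175} (2009), 223--286.

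\bibitem{double}
V.~V. Fock and A.~B. Goncharov, \emph{Symplectic double for moduli spaces of $G$-local systems on surfaces}, arXiv:1410.3526.

\bibitem{FZ}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{GTZ}
S.~Garoufalidis, D.~P. Thurston and C.~K. Zickert, \emph{The complex volume of $\mathrm{SL}(n,\mathbb{C})$-representations of 3-manifolds}, arXiv:1111.2828.

\bibitem{Z}
C.~K. Zickert, \emph{Ptolemy coordinates, Dehn invariant and the $A$-polynomial}, arXiv:1405.0025.

\end{thebibliography}

\end{document}
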